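\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cS}{\mathcal S}
\newcommand{\ZK}{Z_K}
\newcommand{\Zmin}{Z_{\min}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\DI}{\mathbb D^{\mathrm I}}
\newcommand{\DII}{\mathbb D^{\mathrm{II}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\title[Minimal generic curves with small delta invariant]
{The rational surface singularities whose minimal generic curves have delta invariant $r-1$ or $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

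\begin{document}

\begin{abstract}
Let $(C,0)$ be a minimal generic curve with $r$ branches on a rational surface singularity $(X,0)$.
Cogolludo-Agust\'in, L\'aszl\'o, Mart\'in-Morales and N\'emethi proved that $\delta(C)\in\{r-1,r\}$ when $(X,0)$
is a quotient singularity. We extend this to an upper bound for $\delta(C)-r$ on every rational singularity,
and we compute the optimal bound when the fundamental cycle is reduced.

Our main result is the complete list of the rational singularities on which $\delta(C)\in\{r-1,r\}$ holds for all
minimal generic curves. The value is always $r-1$ only on cyclic quotients and rational double points.
\end{abstract}

\maketitle

\section{Introduction}

This note takes up the main theorem of~\cite{CLMN}. Let $(X,0)$ be a rational complex surface singularity.
Each non-zero local divisor class is represented by a \emph{minimal generic curve} $(C,0)$. Its total transform in the
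minimal resolution has the smallest possible exceptional part, and its strict transform consists of disjoint
transversal discs. If $(C,0)$ has $r(C)$ branches, then
\[
\ve(C):=\delta(C)-r(C)+1
\]
is non-negative, and it vanishes exactly for ordinary $r(C)$--tuples (unions of coordinate axes).
We write $\ve(X)$ for the largest value of $\ve(C)$ on the minimal generic curves of $(X,0)$, with $\ve(X)=0$ if the
class group is trivial.

Cogolludo-Agust\'in and Mart\'in-Morales~\cite{CM} showed that $\ve(X)=0$ for cyclic quotient singularities; see
also~\cite{tuples}. With L\'aszl\'o and N\'emethi they proved that $\ve(X)\leq 1$ for all quotient singularities
\cite[Theorem 5.1]{CLMN}. That proof uses Poincar\'e series and Seifert invariants, and the resulting formula for
$\ve(C)$ has two exceptions. The same paper exhibits star-shaped graphs with four or more legs and $\ve(X)\geq2$.
Two questions arise: what bounds $\ve(X)$ on a general rational singularity, and for which rational singularities
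exactly does $\ve(X)\leq1$ hold?

For the first question, Theorem~\ref{thm:bound} gives an inequality which is valid on every rational singularity and
reduces to the two bounds above on quotient singularities. If the fundamental cycle is reduced,
Theorem~\ref{thm:reduced} gives the exact value of $\ve(X)$. For example, if the graph has $t\geq 3$ ends and its nodes
are sufficiently negative, then the optimal bound is $\delta(C)\leq r(C)+t-3$.

Our main result, Theorem~\ref{thm:main}, answers the second question completely. The graphs with $\ve(X)\leq1$ are the
strings, three large families of star-shaped graphs with three legs, $\bE_8$, five triple points, and an explicit list
of quadruple points. Most of these are not log canonical, and some are not star-shaped. On the other hand, some rational
log canonical singularities have $\ve(X)=2$. On all the graphs of the list, $\ve(C)$ is given by a single rule without
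exceptions.

Section~\ref{sec:prel} fixes the notation and expresses minimality and the delta invariant in terms of the
Riemann--Roch function $\chi$. The only analytic input is the formula for $\delta(C)$ from~\cite{kappa1}.
Section~\ref{sec:bounds} contains the general bounds. The classification is stated in section~\ref{sec:main}.
It is proved in section~\ref{sec:proof}, where the exceptional graphs are treated last.

\section{Preliminaries}\label{sec:prel}

\subsection{The lattice of a rational singularity}

\subsubsection{\bf Notation}
Throughout, $(X,0)$ is a rational singularity and $\Gamma$ is the dual graph of its minimal resolution.
It is a tree of rational curves $E_v$ with $E_v^2=-k_v\leq-2$. We call $k_v$ the \emph{weight} of $v$, and we say that
$v$ is \emph{heavy} if $k_v\geq3$. Vertices of valency $\val_v\leq1$ are \emph{ends}, and those with $\val_v\geq3$ are
\emph{nodes}. We put $E=\sum_vE_v$, and $E^\circ$ is the same sum with the ends omitted.

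Let $L=\bigoplus_v\mathbb ZE_v$, with intersection form $(\,,\,)$, and set $\pr{x,y}:=-(x,y)$.
The dual lattice $L'$ has the basis $\{E_v^*\}$, where $\pr{E_v^*,x}$ is the $E_v$--coefficient $x_v$ of $x$.
Put $H=L'/L$. The anti-nef cycles form the monoid $\cS'=\sum_v\mathbb Z_{\geq0}E_v^*$. The set $\cS=\cS'\cap L$ is
closed under coefficientwise minimum, and its smallest non-zero element is the fundamental cycle $\Zmin\geq E$.
The letters $\ell,m$ always denote integral cycles.

Set $\ZK=\sum_v(k_v-2)E_v^*$ and $\chi(x)=-(x,x-\ZK)/2$. Then $\chi(x+y)=\chi(x)+\chi(y)-(x,y)$ and
\begin{equation}\label{eq:chi}
\chi(\ell)=\sum_v\ell_v^2-\sum_{\text{edges }uv}\ell_u\ell_v+\sum_v(k_v-2)\binom{\ell_v}{2}.
\end{equation}
We also need the linear form
\[
\tau(\ell):=(E-\ZK,\ell)=\sum_v(\val_v-2)\ell_v .
\]
One has $\tau(E)=-2$. If $\Gamma$ has a node and $t$ ends, then $\tau(E^\circ)=t-2$.

\subsubsection{\bf Roots}
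By Artin~\cite{Artin}, $\chi(\ell)\geq1$ for all $\ell>0$, and $\chi(\Zmin)=1$. A \emph{root} is an integral cycle
$\alpha>0$ with $\chi(\alpha)=1$. Roots have connected support, and reduced connected cycles are roots.
Two roots satisfy $(\alpha,\beta)\leq1$, because $\chi(\alpha+\beta)\geq1$. In particular,
\begin{equation}\label{eq:adj}
\text{if $u,v$ are adjacent and $\alpha$ is a root with $\alpha_v=0$, then $\alpha_u\leq1$.}
\end{equation}

\begin{lemma}\label{lem:roots}\mbox{}
\begin{enumerate}
\item Every $\ell>0$ is a sum of at most $\chi(\ell)$ roots.
\item Let $\alpha$ be a root, and let $A\in L_{>0}$ have a component in common with $\alpha$.
If $(A,E_v)\leq0$ whenever $\alpha_v>A_v$, then $\alpha\leq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\alpha$ be maximal among the roots $\leq\ell$. If $E_v\leq\ell-\alpha$, then $\alpha+E_v$ is not a root, so
$(\alpha,E_v)\leq0$. Hence $\chi(\ell-\alpha)=\chi(\ell)-1+(\alpha,\ell-\alpha)\leq\chi(\ell)-1$, and we use induction.

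(2) Put $\alpha'=\min\{\alpha,A\}>0$ and $m=\alpha-\alpha'$. The effective cycles $A-\alpha'$ and $m$ have no common
component, so $(\alpha',m)\leq(A,m)\leq0$. Thus $1=\chi(\alpha)\geq\chi(\alpha')+\chi(m)$, which forces $m=0$.
\end{proof}

By part (2), a root supported on a connected subgraph is bounded by every non-zero integral anti-nef cycle of that
subgraph. For instance, roots supported on a string are reduced.

\subsection{Minimal cycles and minimal generic curves}
Each $h\in H$ has a smallest representative $s_h\in\cS'$, see~\cite{NemOSZ}. We call the cycles $s_h$ \emph{minimal}.
Let $s=s_h=\sum_va_vE_v^*\neq0$. A minimal generic $h$--curve $C$ is the image of a disjoint union of discs transversal
to $E$, of which $a_v$ meet $E_v$. Thus $r(C)=\pr{s,E}$.

The next lemma restates in terms of roots the known characterization of the $s_h$ by a minimum property of $\chi$.
Compare \cite{NemOSZ,NR}, and \cite{GK} for the same principle in chip-firing.

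\begin{lemma}\label{lem:min}
For $s\in\cS'$ the following are equivalent:
\begin{enumerate}
\item $s$ is minimal;
\item $\pr{s-\ZK,\ell}\leq\chi(\ell)$ for all $\ell\geq0$;
\item $\pr{s-\ZK,\alpha}\leq1$ for all roots $\alpha$.
\end{enumerate}
In particular, $\ZK$ is minimal.
\end{lemma}

\begin{proof}
Conditions (2) and (3) are equivalent by Lemma~\ref{lem:roots}(1). Condition (2) says that $\chi(s-\ell)\geq\chi(s)$ for
all $\ell\geq0$. If $s-\ell\in\cS'$ for some $\ell>0$, then $\chi(s)\geq\chi(s-\ell)+\chi(\ell)$, so (2) fails.

Conversely, suppose that (2) fails. Among the $\ell\geq0$ minimizing $\chi(s-\ell)$ choose a minimal one; it is
non-zero. For $v$ in its support we have $\chi(s-\ell+E_v)>\chi(s-\ell)$, that is, $(s-\ell,E_v)\leq0$.
For the other vertices this inequality is clear. So $s-\ell\in\cS'$ and $s$ is not minimal.
\end{proof}

\subsection{The delta invariant as a maximum}
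Let $C$ be a minimal generic curve with cycle $s=s_h\neq0$. By \cite[Theorem 1.1]{kappa1} and the duality stated
right after it,
\begin{equation}\label{eq:kappa1}
\delta(C)=\chi(-s_h)-\chi(s_{-h}).
\end{equation}
We may therefore write $\delta(s)$ and $\ve(s)$ for $\delta(C)$ and $\ve(C)$. Define
\begin{align*}
\psi_s(\ell)&:=\chi(-s)-\chi(\ell-s)=\pr{s,\ell}-\chi(\ell),\\
\varphi_s(\ell)&:=\psi_s(E+\ell)-r(C)+1=\pr{s-E,\ell}-\chi(\ell)=\tau(\ell)-\chi(\ell)+\pr{s-\ZK,\ell}.
\end{align*}
For $\ell\geq0$, Lemma~\ref{lem:min} gives
\begin{equation}\label{eq:upper}
\psi_s(\ell)\leq\pr{\ZK,\ell},\qquad \varphi_s(\ell)\leq\tau(\ell).
\end{equation}

\begin{lemma}\label{lem:max}
Put $W_h=s_h+s_{-h}\in\cS\setminus\{0\}$. Then
\[
\delta(s)=\psi_s(W_h)=\max_{\ell\geq0}\psi_s(\ell),\qquad \ve(s)=\varphi_s(W_h-E)=\max_{\ell\geq0}\varphi_s(\ell).
\]
\end{lemma}

\begin{proof}
The first equality is \eqref{eq:kappa1}. Let $\ell\geq0$ be maximal among the cycles minimizing $\chi(\ell-s)$.
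Then $\chi(\ell-s+E_v)>\chi(\ell-s)$ for all $v$, so $\ell-s\in\cS'$. Hence $\ell-s=s_{-h}+m$ with $m\geq0$, and
$\chi(\ell-s)\geq\chi(s_{-h})$. This proves the statement on $\delta$. The one on $\ve$ follows because $W_h\geq E$.
\end{proof}

\subsection{The cycle $W$}
Let $W$ be the smallest non-zero integral cycle with
\begin{equation}\label{eq:W}
(W,E_v)\leq2-k_v\quad\text{for all }v.
\end{equation}
If $\ZK=0$ then $W=\Zmin$. Otherwise $[\ZK]\neq0$, because $\ZK$ is minimal, and $W=\ZK+s_{-[\ZK]}=W_{[\ZK]}$.
In the latter case Wahl used $W$ to compute the second plurigenus \cite[Theorem 4.1]{Wahl}, and Maeda, Okuma, Watanabe
and Yoshida showed that it represents the canonical trace ideal~\cite{MOWY}. We need neither fact.

\section{Bounds for the delta invariant on rational singularities}\label{sec:bounds}

\subsection{The general inequality}
The single cycle $W$ controls all classes $h$ at once. This is a numerical counterpart of the fact that the canonical
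trace ideal of $R$ annihilates $\mathrm{Ext}^1_R(M,R)$ for all maximal Cohen--Macaulay modules $M$, see~\cite{DKT}.

\begin{thm}\label{thm:bound}
Let $(C,0)$ be a minimal generic curve with cycle $s$ on a rational singularity. Then $\delta(C)=\psi_s(Y)$ for some
$Y\in\cS$ with $0<Y\leq W$. Consequently
\begin{equation}\label{eq:bound}
\delta(C)\leq r(C)+1+\max_{Y\in\cS,\ 0<Y\leq W}\ \sum_v(\val_v-2)Y_v .
\end{equation}
\end{thm}

\begin{proof}
Let $s=s_h$. Put $Y=\min\{W_h,W\}\in\cS\setminus\{0\}$ and $m=W_h-Y$. The effective cycles $W-Y$ and $m$ have no common
component, so $(Y,m)\leq(W,m)$. By \eqref{eq:upper} and \eqref{eq:W},
\[
\psi_s(W_h)-\psi_s(Y)=\psi_s(m)+(Y,m)\leq\pr{\ZK,m}+(W,m)\leq0 .
\]
So $\delta(C)=\psi_s(Y)$ by Lemma~\ref{lem:max}. Finally, $\ve(C)=\varphi_s(Y-E)\leq\tau(Y-E)=\tau(Y)+2$.
\end{proof}

\subsection{Ordinary $r$--tuples}
For strings, the inequalities in part (1) below are among those of~\cite{tuples}.

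\begin{cor}\label{cor:zero}\mbox{}
\begin{enumerate}
\item A minimal generic curve with cycle $\sum_va_vE_v^*$ is an ordinary $r$--tuple if and only if
$\sum_v(a_v+\val_v-k_v)\alpha_v\leq1$ for all roots $\alpha\leq W-E$.
\item If $\ZK\neq0$, then $\ve(s_{-[\ZK]})=\chi(W-E)$.
\item $\ve(X)=0$ if and only if $(X,0)$ is a cyclic quotient or a rational double point.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The sum equals $\pr{s-E,\alpha}=\varphi_s(\alpha)+1$, so the condition is necessary. If it holds, then
Lemma~\ref{lem:roots}(1) gives $\varphi_s(\ell)\leq0$ for $0\leq\ell\leq W-E$, and Theorem~\ref{thm:bound} gives $\ve(s)=0$.

(2) The cycle is $W-\ZK$. By \eqref{eq:kappa1} its delta invariant is $\chi(\ZK-W)-\chi(\ZK)=\chi(W)$. Hence
$\ve=\chi(W)-\pr{W-\ZK,E}+1=\chi(W-E)$.

(3) For a string $W=E$, and \eqref{eq:bound} applies. If $\ZK=0$, then $\delta(C)=0$ by \eqref{eq:upper}.
In all other cases $\ZK\neq0$ and $E$ violates \eqref{eq:W} at a node. So $W>E$, and (2) gives $\ve(X)\geq1$.
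\end{proof}

\subsection{The case of reduced fundamental cycle}
For $\ell\geq0$ put
\[
\rho(\ell):=\sum_v\ell_v-\sum_{\text{edges }uv}\min\{\ell_u,\ell_v\}.
\]
This is the total number of connected components of the subgraphs $\{v:\ell_v\geq j\}$, $j\geq1$.
Hence $\ell$ is a sum of $\rho(\ell)$ roots.

\begin{thm}\label{thm:reduced}
If $\Zmin=E$, then
\[
\ve(X)=\max_{\ell\geq0}\ \big(\tau(\ell)-\chi(\ell)+\rho(\ell)\big).
\]
If $\Gamma$ has $t\geq3$ ends and $k_v\geq2\val_v-2$ for all $v$, then $\ve(X)=t-2$.
\end{thm}

The last hypothesis also appears in~\cite{Wahl}. The cycles constructed in the proof are maximal parking functions,
whose description by orientations is well known~\cite{BCT}.

\begin{proof}
Here $k_v\geq\val_v$ for all $v$, and all roots are reduced. Put $g=\tau-\chi+\rho$. By Lemma~\ref{lem:min},
$\varphi_s\leq g$ for every minimal $s\neq0$, so $\ve(X)\leq\max g$.

Let $\ell$ be maximal among the cycles maximizing $g$. A \emph{plateau} is a maximal connected subgraph on which the
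coefficients of $\ell$ are constant. We claim that each plateau $T$ contains a vertex $p_T$ whose weight exceeds its
valency, or which has a neighbor with smaller coefficient. Suppose not. Let $E_T=\sum_{v\in T}E_v$, and let $n$ be the
number of edges leaving $T$. Then $\tau(E_T)\geq0$, since $\val_v=k_v\geq2$ on $T$, and $(\ell,E_T)\geq n$.
Adding $E_T$ to $\ell$ therefore changes $\chi$ by at most $1-n$, and it changes $\rho$ by exactly $1-n$.
So $g(\ell+E_T)\geq g(\ell)$, a contradiction.

Orient the edges inside each plateau $T$ away from $p_T$, and all other edges towards the larger coefficient.
The number $o_v$ of edges leaving $v$ is then at most $k_v-1$. So, with $D=\sum_v(1-o_v)E_v^*$, the cycle $s=\ZK+D$ is
anti-nef. A connected subgraph with $j$ vertices contains $j-1$ edges, so $\pr{D,\alpha}\leq1$ for all roots.
Thus $s$ is minimal, and $s\neq0$ because $\pr{D,E}=1$. Since $\pr{D,\ell}=\rho(\ell)$, we get
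$\ve(s)\geq\varphi_s(\ell)=g(\ell)$.

Under the last hypothesis, $\Zmin=E$ and $E+E^\circ$ satisfies \eqref{eq:W}. Theorem~\ref{thm:bound} then gives
$\ve(X)\leq\tau(E^\circ)=t-2=g(E^\circ)$.
\end{proof}

\section{Rational singularities with $\delta(C)\in\{r-1,r\}$}\label{sec:main}

\subsection{Notation for the graphs}
We write a leg of a star-shaped graph as the sequence of its weights, starting next to the node.
Its \emph{length} is its number of vertices. A leg is called \emph{long} if its length is at least three
\emph{and} its first weight is $2$.

Suppose that $\Gamma$ has exactly one heavy vertex $c$, and that $k_c=3$. Then we write $\Gamma=\{B_1,B_2,\dots\}$, where
the $B_i$ are the components of $\Gamma\setminus c$. Each of them is a Dynkin diagram with one marked vertex, the
neighbor of $c$. The following markings will occur.
\begin{itemize}
\item $\bA_n^q$, with $2q\leq n+1$, is marked at its $q$-th vertex. We abbreviate $\bA_n^1$ to $\bA_n$.
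\item $\DI_n$ is $\bD_n$ marked at the end of a longest arm. We put $\DI_3:=\bA_3^2$.
\item $\DII_n$, with $n\geq5$, is $\bD_n$ marked at the end of a short arm.
\item $\bE_6$ and $\bE_7$ are marked at the end of a longest arm.
\end{itemize}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $(X,0)$ be a rational surface singularity. Then $\delta(C)\in\{r(C)-1,r(C)\}$ for every minimal generic curve
$(C,0)\subset(X,0)$ if and only if $\Gamma$ is one of the following graphs.
\begin{itemize}
\item[(0)] A string.
\item[(I)] A star with three legs, where the weight of the node plus the number of legs of length one is at least $4$.
\item[(II)] A star with three legs and node of weight $2$, where one leg is $(2)$ and no leg is long.
\item[(III)] A star with three legs and node of weight $2$, where two legs are $(2)$ and $(2,2)$, and the third has
length at most three or does not begin with $2,2$.
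\item[(IV)] The graph of the rational double point $\bE_8$.
\item[(V)] One of the triple points $\{\bA_5^3\}$, $\{\bA_6^3\}$, $\{\DII_6\}$, $\{\DII_7\}$, $\{\bE_7\}$.
\item[(VI)] One of the following quadruple points, where $n\geq1$ and $p,p'\geq3$:
\begin{gather*}
\{\bA_1,\bA_1,\bA_1,\bA_n\},\quad\{\DI_p,\bA_1,\bA_n\},\quad\{\DI_p,\DI_{p'}\},\\
\{\bA_5^3,\bA_n\},\quad\{\DII_6,\bA_n\},\quad\{\bE_7,\bA_n\},\\
\{\DII_7,\bA_1\},\quad\{\bA_7^4\},\quad\{\DII_8\},\quad\{\DII_9\}.
\end{gather*}
\end{itemize}
On all these graphs, a minimal generic curve with cycle $\sum_va_vE_v^*$ has $\delta(C)=r(C)$ if and only if
$\sum_v(a_v+\val_v-k_v)\alpha_v\geq2$ for some root $\alpha\leq W-E$.
\end{thm}

\begin{rem}\mbox{}
\begin{enumerate}
\item All quotient singularities are of type (0) or (I), except for $\bE_6,\bE_7,\bE_8$ and the two exceptional graphs
of \cite[Theorem 5.1]{CLMN}. Those two have legs $(2)$, $(2,2)$, and either $(3,2)$ or $(2,3)$, so they are ordinary
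members of family (II). In type (I) one has $W-E\leq E^\circ$, so only reduced roots enter the last assertion.
In type (II) roots with coefficient $2$ at the node enter as well.

\item The value $\delta(C)=r(C)$ does not force $C$ to be of type $R^{r-1}_r$ ($r$ general lines in $\mathbb C^{r-1}$),
so the last sentence of \cite[Theorem 5.1]{CLMN} needs a correction. Take the quotient singularity with a node $0$ of
weight $3$ and legs $(2),(2),(3)$, and let $z$ be the heavy end. Both $2E_0^*+E_z^*$ and $2E_0^*$ are minimal and have
$\ve=1$, as the root $E_0$ shows. So the first curve has $\delta=r=3$, but two of its branches are tangent.

\item Inequality \eqref{eq:bound} is attained on all graphs of types (0)--(III) with $\ZK\neq0$, by
\ref{ss:suff} and Corollary~\ref{cor:zero}. It is also attained in the second part of Theorem~\ref{thm:reduced} and in
the example below. It is not attained on the double points $\bD_n$. When $\Zmin\neq E$ and $\ve(X)\geq2$, we do not
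give the exact value of $\ve(X)$.
\end{enumerate}
\end{rem}

\begin{exam}
Take a node of weight $3$ with three legs $(2,\dots,2)$ of length $n$. Let $\ell$ have coefficient $n-i$ at distance $i$
from the node. Then $\tau(\ell)=\chi(\ell)=\rho(\ell)=n$, and $E+\ell$ satisfies \eqref{eq:W}.
Theorems~\ref{thm:bound} and~\ref{thm:reduced} give $\ve(X)=n$. So $\ve(X)$ is unbounded already for three legs.
For $n=2$ the singularity is log canonical.
\end{exam}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The last assertion follows from the first one and Corollary~\ref{cor:zero}(1). Strings and rational double points are in
the list and have $\ve(X)=0$. \emph{From now on we assume that $\Gamma$ has a node and that $\ZK\neq0$.}

That the listed graphs have $\ve(X)\leq1$ is proved in \ref{ss:suff} and \ref{ss:suffexc}. Conversely, $\ve(X)\leq1$
implies $\ve(\ZK)\in\{0,1\}$, and these two cases are treated in \ref{ss:zero} and \ref{ss:one}.

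On a star with three legs we denote the node by $0$. A cycle is written as $[\ell_0;\,\cdots\mid\cdots\mid\cdots]$, where
the three blocks list the coefficients along the legs, starting next to the node. Omitted coefficients are zero.
The symbol $\bar n$ means that $n$ is repeated, possibly zero times, so as to fill the leg.
All values of $\chi$ below are computed from \eqref{eq:chi}.

\subsection{The families (I), (II) and (III)}\label{ss:suff}
We treat each graph under the first type to which it belongs. So in type (III) the third leg is long, and either it has
length three or its second vertex is heavy. The following cycles satisfy \eqref{eq:W}, hence they are $\geq W$:
\[
\text{(I)}\ \ E+E^\circ,\qquad
\text{(II)}\ \ [3;2\mid\bar2,1\mid\bar2,1],\qquad
\text{(III)}\ \ [4;2\mid3,2\mid3,\bar2,1].
\]
Let $Y\in\cS$ with $0<Y\leq W$. Then $\tau(Y)$ is $Y_0$ minus the sum of the three end coefficients, all of which are
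positive. If $Y_0\geq3$, we are in type (II) or (III), and anti-nefness forces a coefficient $\geq2$ on the leg $(2)$.
If $Y_0=4$, we are in type (III), and the end of the leg $(2,2)$ has coefficient $\geq4/3$, hence $\geq2$.
So $\tau(Y)\leq-1$ in all cases, and \eqref{eq:bound} gives $\ve(X)\leq1$.

\subsection{The case $\ve(\ZK)=0$}\label{ss:zero}
Assume that $\ve(\ZK)=0$ and that $\Gamma$ is not in the list. We show that $\ve(X)\geq2$.

Call $(D,\ell)\in L'\times L_{\geq0}$ a \emph{witness} if
\[
\ZK+D\in\cS',\qquad \tau(\ell)=\chi(\ell)=\pr{D,\ell}=2,\qquad \pr{D,\alpha}\leq1\ \text{ for all roots }\alpha .
\]
Then $s=\ZK+D$ is minimal and non-zero, and $\ve(s)\geq\varphi_s(\ell)=2$. For the pairs below, the first two conditions
are checked by inspection, so we only justify the third. The letter $\alpha$ denotes an arbitrary root, and we bound it
by anti-nef cycles using Lemma~\ref{lem:roots}(2).

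\subsubsection{\bf The shape of $\Gamma$}
By Lemma~\ref{lem:max}, the assumption $\ve(\ZK)=0$ means that
\begin{equation}\label{eq:f}
\tau(\ell)\leq\chi(\ell)\quad\text{for all }\ell\geq0 .
\end{equation}
Taking $\ell=E^\circ$ shows that $\Gamma$ has three ends, so it is a star with three legs. It is not of type (I), so
$k_0\leq3$. If $k_0=3$, then no leg has length one and $\Zmin=E$. In this case $(E_0^*,[2;1\mid1\mid1])$ is a witness.

Let $k_0=2$. At most one leg has length one. If none has, then $[2;1\mid1\mid1]$ has $\tau=2$ and $\chi=1$, contradicting
\eqref{eq:f}. So the first leg is a single vertex $x$, and the other two legs, $u=(u_1,u_2,\dots)$ and
$v=(v_1,v_2,\dots)$, have length at least two. They are not both long, since otherwise $[3;1\mid2,1\mid2,1]$ has
$\tau=2$ and $\chi=1$. After interchanging them if necessary, one of the following holds:
\begin{itemize}
\item[(a)] $u_1$ is heavy. Then $[2;1\mid\bar1\mid\bar2]$ is anti-nef, so $\alpha_0\leq2$.
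\item[(b)] The leg $u$ is $(2,b)$ for some $b\geq2$, and $k_{v_1}=2$.
\end{itemize}

\subsubsection{\bf The vertex $x$ is heavy}
If $\alpha_x=0$, then $\alpha$ is supported on a string, so it is reduced. In case (b) the cycle $[3;1\mid2,1\mid\bar3]$
is anti-nef, so it bounds $\alpha$.

\emph{Suppose that (a) holds or that $k_x\geq4$.} Then $\alpha_0\leq k_x-1$, so
$(E_0^*-(k_x-2)E_x^*,\ [2;0\mid1\mid1])$ is a witness.

\emph{Suppose that (b) holds, that $k_x=3$, and that one of the legs $u,v$ contains a heavy vertex.}
Let $z$ be the first heavy vertex of that leg, and let $p,p',z$ be the last three vertices of the path from $0$ to $z$
(possibly $p=0$). Let $\ell$ have coefficient $2$ on the path from $0$ to $p$, coefficient $1$ at $p'$ and at the first
vertex of the other one of the legs $u,v$, and coefficient $0$ elsewhere. We claim that $(E_p^*-E_z^*-E_x^*,\ \ell)$ is
a witness. Since $\alpha_p\leq3$, only roots with $\alpha_x\geq1$ and $\alpha_z=0$ need an argument. For these,
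$\alpha_{p'}\leq1$ by \eqref{eq:adj}, and $\alpha_p-\alpha_{p'}\leq(\alpha,E_{p'}+E_z)\leq1$. So $\alpha_p\leq2$, as required.

\emph{In the remaining case} $\Gamma=\{\bA_{n+3}^3\}$, where $n$ is the length of $v$. Here $n\geq4$, because $\Gamma$
is not in (V). We have $\alpha_{u_1}\leq1+\alpha_x$, so $s=E_{u_1}^*$ is minimal. The cycle
$\ell=[5;2\mid4,2\mid4,3,2,1]$ has $\chi(\ell)=2$. Hence $\ve(s)=\delta(s)\geq\psi_s(\ell)=2$.

\subsubsection{\bf The vertex $x$ has weight $2$}
The leg $v$ is long, because $\Gamma$ is not of type (II). In case (a), the pair
$(E_0^*-E_{u_1}^*,\ [3;1\mid1\mid2,1])$ is a witness, by $\alpha_0\leq2$ and \eqref{eq:adj}.

Assume (b). If $v$ begins with $2,2,2$, then its length is at most four. Indeed, otherwise $[5;2\mid3,1\mid4,3,2,1]$ has
$\tau=2$ and $\chi=1$, contradicting \eqref{eq:f}.

First let $b\geq3$, and put $\ell=[3;1\mid2,0\mid2,1]$. By \eqref{eq:adj}, $\alpha_{u_1}\geq2$ implies
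$\alpha_{u_2}\geq1$. There are three possibilities for $v$.
\begin{enumerate}
\item \emph{$v_2$ is heavy.} The cycle $[3;2\mid2,1\mid2,\bar1]$ is anti-nef, so $\alpha_{u_1}\leq2$. Hence
$(E_{u_1}^*-E_{u_2}^*,\ \ell)$ is a witness.

\item \emph{$v_2$ is not heavy and $v_3$ is heavy.} The cycle $[4;2\mid3,1\mid3,2,\bar1]$ is anti-nef, so
$\alpha_{u_1}\leq3$. If $\alpha_{v_3}=0$ and $\alpha_{u_1}>0$, then $\alpha\leq[3;2\mid2,1\mid2,1]$. Hence
$(E_{u_1}^*-E_{u_2}^*-E_{v_3}^*,\ \ell)$ is a witness.

\item \emph{$v$ is $(2,2,2)$ or $(2,2,2,d)$.} The cycle $A=[5;3\mid3,1\mid4,3,2,1]$ is anti-nef; its last entry is
dropped if $v$ has length three. So if $b\geq4$, then $(E_{u_1}^*-2E_{u_2}^*,\ \ell)$ is a witness.

If $b=3$, then $v$ is $(2,2,2,d)$ with $d\geq3$, because $\Gamma\neq\{\DII_6\},\{\DII_7\}$. We have $\alpha_x\leq3$.
If $\alpha_{v_4}=0$, then $\alpha\leq[4;2\mid3,1\mid3,2,1]$. If $\alpha_{u_2}=0$, then $\alpha\leq[2;1\mid1,0\mid\bar2]$.
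Thus $\alpha_x\leq1+\pr{\ZK,\alpha}$, and $s=E_x^*$ is minimal. As $\chi(A)=1$, we get $\ve(s)=\delta(s)\geq\psi_s(A)=2$.
\end{enumerate}

Now let $b=2$. Since $\Gamma$ is not of type (III), the leg $v$ begins with $2,2$ and has length at least four.
There are two possibilities.
\begin{enumerate}
\setcounter{enumi}{3}
\item \emph{$v_3$ is heavy.} The cycle $[4;2\mid3,2\mid3,2,\bar1]$ is anti-nef, so $\alpha_{v_2}\leq2$. By
\eqref{eq:adj}, the pair $(E_{v_2}^*-E_{v_3}^*,\ [5;2\mid3,1\mid4,3,1])$ is a witness.

\item \emph{$v$ is $(2,2,2,d)$.} Here $d\geq4$, because $d=2$ gives $\bE_8$ and $d=3$ gives $\{\bE_7\}$. The cycle
$A=[6;3\mid4,2\mid5,4,3,1]$ is an anti-nef root. With \eqref{eq:adj} this gives $\alpha_{v_3}\leq1+2\alpha_{v_4}$.
So $s=E_{v_3}^*$ is minimal, and $\ve(s)=\delta(s)\geq\psi_s(A)=2$.
\end{enumerate}
This settles the case $\ve(\ZK)=0$.

\subsection{Graphs with one heavy vertex}

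\begin{lemma}\label{lem:red}
If $\ve(X)=\ve(\ZK)=1$, then $\Gamma$ has exactly one heavy vertex. It has weight $3$, and its coefficient in $\Zmin$ is $2$.
\end{lemma}

\begin{proof}
Put $U=W-E$. Then $\varphi_{\ZK}(U)=1$ and $(U,E_v)\leq2-\val_v$ for all $v$. If $v$ is not an end and $U_v=0$, then
$\val_v=2$ and $U$ vanishes at both neighbors of $v$. The support of $E^\circ$ is connected and contains a node, so this
cannot happen. Thus $U\geq E^\circ$.

Suppose that a heavy vertex $z$ has $(\Zmin)_z=1$. Then $\ZK+E_z^*$ is minimal, and $\ve(\ZK+E_z^*)\geq1+U_z$.
So $U_z=0$ and $z$ is an end. Its neighbor $p$ is not an end, and $(U,E_z)\leq1$, hence $U_p=1$. Every root therefore
has $\alpha_p\leq W_p=2$. By \eqref{eq:adj}, the cycle $s=\ZK+E_p^*-E_z^*$ is minimal. But $\ve(s)\geq\varphi_s(U)=2$,
a contradiction.

So all heavy vertices have coefficient at least $2$ in $\Zmin$. The lemma now follows from
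\[
1=\ve(\ZK)\geq\psi_{\ZK}(\Zmin)-\pr{\ZK,E}+1=\sum_v(k_v-2)\big((\Zmin)_v-1\big).\qedhere
\]
\end{proof}

For the rest of the proof, $\Gamma$ has a single heavy vertex $c$, and $k_c=3$. We compute on one component of
$\Gamma\setminus c$ at a time, as Stevens does in~\cite{Stevens}; the cycles $Y_1$ below appear in his Table~1, where
they are credited to de Jong.

Let $B$ be a component of $\Gamma\setminus c$. Its fundamental cycle $\theta_B$ is a root, so by \eqref{eq:adj} it has
coefficient one at the marked vertex. Hence $B$ is one of the marked diagrams of section~\ref{sec:main}.

For $j\geq1$ let $Y_j$ be the smallest integral cycle with $E_c$--coefficient $j$ and $(Y_j,E_v)\leq0$ for all $v\neq c$.
By Lemma~\ref{lem:roots}(2), a root with $\alpha_c=j$ satisfies $\alpha\leq Y_j$. A root which is maximal among those
with $\alpha_c=1$ has $(\alpha,E_v)\leq0$ for $v\neq c$, so it equals $Y_1$. Thus $Y_1$ is a root.

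The table shows $Y_1$ and $Y_2$ on $B$. Their coefficients at the marked vertex (underlined) are denoted by $m_1(B)$
and $m_1(B)+m_2(B)$. Entries after a semicolon belong to arms of length one. For $\bA_n^q$ we give the coefficient at the
$p$-th vertex, and we put $i=n+1-2q$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|c|c}
B&Y_1&Y_2&m_1&m_2\\ \hline
\bA_n^q&\min\{p,q,n+1-p\}&\min\{2p,\,p+i,\,2q,\,n+1-p\}&q&\min\{q,i\}\\
\DI_n&(\underline2,\dots,2;1,1)&\text{as }Y_1&2&0\\
\DII_{2q}&(1,2,\dots,2q-2;q-1,\underline q)&\text{as }Y_1&q&0\\
\DII_{2q+1}&(1,2,\dots,2q-1;q,\underline q)&(2,3,\dots,2q;q,\underline{q+1})&q&1\\
\bE_6&(\underline2,3,4,3,2;2)&(\underline4,5,6,4,2;3)&2&2\\
\bE_7&(\underline3,4,5,6,4,2;3)&\text{as }Y_1&3&0
\end{array}
\]
To verify an entry, one checks that the numbers $\pr{Y_j,E_v}$, $v\in B$, all vanish, except possibly for a single $1$
at a vertex where $\theta_B$ has coefficient one. Minimality then follows from Lemma~\ref{lem:min} applied to $B$.

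With $M_j=\sum_Bm_j(B)$ we have
\[
(Y_1,E_c)=M_1-3\leq1,\qquad (Y_2,E_c)=M_1+M_2-6 .
\]
So $(\Zmin)_c=2$ if and only if $M_1=4$ and $M_2\leq2$, and in that case $\Zmin=Y_2$.

\subsection{The exceptional graphs (V) and (VI)}\label{ss:suffexc}
In (V) we have $M_1=3$ and $\Zmin=Y_1$. In (VI) we have $M_1=4$ and $\Zmin=Y_2$. In both cases $M_2\leq1$, so
$(Y_2,E_c)\leq-1$ and $W\leq Y_2$.

Suppose that a minimal cycle $s\neq0$ has $\ve(s)\geq2$. By Theorem~\ref{thm:bound} and \eqref{eq:upper},
$\delta(s)=\psi_s(Y)\leq Y_c\leq2$ for some $Y\in\cS$ with $0<Y\leq Y_2$. So the curve is irreducible with $\delta=2$.
That is, $s=E_v^*$ for some $v$, and $Y_v=2+\chi(Y)\geq3$. In particular $v$ lies in a component $B$ of
$\Gamma\setminus c$.

Lemma~\ref{lem:min}, applied to the roots $\theta_B$ and $Y_1$, gives $(\theta_B)_v=1$ and $(Y_1)_v\leq2$.
Since $m_2(B)\leq1$, the table shows that $(Y_2)_v\leq(Y_1)_v+1$. Therefore $\chi(Y)=1$ and
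\begin{equation}\label{eq:123}
(\theta_B)_v=1,\qquad(Y_1)_v=2,\qquad(Y_2)_v=3 .
\end{equation}
In (V) this is absurd, since the root $Y$ is bounded by $\Zmin=Y_1$. In (VI), each component has $Y_2=Y_1$ on it, or is
$\bA_n$, $\DII_7$ or $\DII_9$. By the table, none of these contains a vertex satisfying \eqref{eq:123}.
Hence $\ve(X)\leq1$.

\subsection{The case $\ve(\ZK)=1$}\label{ss:one}
Assume that $\ve(X)=\ve(\ZK)=1$. We show that $\Gamma$ is in (VI). By Lemma~\ref{lem:red} we have $M_1=4$, $M_2\leq2$
and $\Zmin=Y_2$.

\subsubsection{\bf No component is $\bA_{2q}^q$ with $q\geq2$, or $\DII_5$}
The second vertex of $\bA_{2q}^q$ and the marked vertex of $\DII_5$ satisfy \eqref{eq:123}. For such a vertex $v$, every
root has $\alpha_v\leq1+\alpha_c$. So $s=E_v^*$ would be minimal, with $\ve(s)=\delta(s)\geq\psi_s(\Zmin)=2$.

The components with $m_2\leq1$ which are still possible are therefore the following.
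\begin{equation}\label{eq:parts}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
&m_1=1&m_1=2&m_1=3&m_1=4\\ \hline
m_2=0&\bA_1&\DI_p\ (p\geq3)&\bA_5^3,\ \DII_6,\ \bE_7&\bA_7^4,\ \DII_8\\
m_2=1&\bA_n\ (n\geq2)&&\DII_7&\DII_9
\end{array}
\end{equation}

\subsubsection{\bf The value $M_2=2$ does not occur}
Assume that $M_2=2$, so that $(\Zmin,E_c)=0$.

Suppose first that some component $B$ has $m_2(B)=0$, or that $\Gamma=\{\bA_9^4\}$. We claim that there is a path from $c$
to a vertex $y$ with $(\Zmin)_y=1$, along which $(\Zmin,E_v)=0$.

If $m_2(B)=0$, then $B\neq\bE_7$, since otherwise the only other component is some $\bA_n$ and $M_2\leq1$.
By the table, $\Zmin$ is orthogonal to all of $B$ and has a coefficient one on $B$.
On $\bA_9^4$ we have $\Zmin=(2,4,5,\underline6,5,4,3,2,1)$, which is orthogonal to all vertices but the second, and we
take $y$ to be the last vertex. This proves the claim.

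Let $\beta$ be the reduced cycle of the path. The cycle $s=\ZK+E_y^*=E_c^*+E_y^*$ is minimal, its curve has two branches, and
\[
\delta(s)\geq\psi_s(\Zmin+\beta)=(3+2)-2=3 .
\]
So $\ve(s)\geq2$, a contradiction.

The only diagram with $(m_1,m_2)=(4,2)$ is $\bA_9^4$. So in the remaining case there are exactly two components, both with
$m_2=1$. By \eqref{eq:parts}, $\Gamma=\{\DII_7,\bA_n\}$ with $n\geq2$. On $\DII_7$ one has
$Y_3=(2,4,6,8,10;5,\underline7)$, which is verified like the entries of the table. At the marked vertex of $\bA_n$ the
coefficient of $Y_3$ is at least $2$. Hence $(Y_j,E_c)\geq0$ for $j=1,2,3$.

For $j=W_c$ we have $W\geq Y_j$, so $(Y_j,E_c)\leq(W,E_c)\leq-1$. It follows that $W_c\geq4$. Then $W-E\not\leq\Zmin$, so
$W-E$ is not a root. Corollary~\ref{cor:zero}(2) gives $\ve(X)\geq\chi(W-E)\geq2$, again a contradiction.

\subsubsection{\bf Conclusion}
We are left with $M_1=4$ and $M_2\leq1$. The collections of diagrams from \eqref{eq:parts} with these two properties are
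exactly those listed in (VI). The proof of Theorem~\ref{thm:main} is complete. \qed

\end{document}
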